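\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Twisted $\sf D$-affinity of flag varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oo}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{{\bf G}}
\newcommand{\B}{{\bf B}}
\newcommand{\F}{{\sf F}}
\newcommand{\Q}{{\sf Q}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\begin{abstract}
Let $\G$ be a simply connected semisimple group in characteristic $p>0$. Differential operators on $\G/\B$ can be twisted by any $p$-adic weight $\lambda$. For $\G={\bf Sp}_4$ and integral $\lambda$ we prove, for every $p$, that $\G/\B$ is $\D_\lambda$-affine exactly when $\lambda$ is dominant. The case $\lambda=0$, $p>2$ is a theorem of Samokhin \cite{Sam}. For arbitrary $\G$ we give a condition on the integral roots of $\lambda$ that is necessary for $\D_\lambda$-affinity in every characteristic. It is also sufficient when $\lambda$ is rational and $p$ is large compared with its denominator. For large $p$, every $\G/{\bf P}$ is $\D_\lambda$-affine for almost all $\lambda$.
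\end{abstract}

\maketitle

\section{\bf Introduction}

Let $Y=\G/{\bf P}$ be a flag variety over an algebraically closed field $k$, and let $\D_\lambda$ be a twisted sheaf of Grothendieck differential operators on $Y$. One calls $Y$ $\D_\lambda$-affine if every quasi-coherent $\D_\lambda$-module is generated by its global sections and has no higher cohomology. In characteristic zero this holds whenever $\lambda+\rho$ is regular and dominant \cite{BB}. In characteristic $p$ attention has centred on $\lambda=0$. The property then holds for projective spaces and ${\bf SL}_3/\B$ (Haastert \cite{Haas}), and for quadrics of odd dimension at most $p$ (Langer \cite{Lan}). It holds for ${\bf Sp}_4/\B$ when $p$ is odd (Samokhin \cite{Sam}, following Andersen and Kaneda \cite{AK}). It fails for ${\rm Gr}_{2,5}$ (Kashiwara and Lauritzen \cite{KaLau}) and, when $p$ is odd, for even quadrics of dimension at least four (R\c{a}czka \cite{Rac}).

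Here we let the twist vary. In characteristic $p$ it may be any $p$-adic weight; see \cite{Mun} for the general theory of such twists. We first extend the theorem of \cite{Sam} to all dominant weights and all primes. We then prove, for every $\G$ and $p$, that $\G/\B$ can be $\D_\lambda$-affine only if the integral roots of $\lambda$ form a {\it standard} Levi subsystem, with components of rank at most two, on which $\lambda$ is dominant. For rational $\lambda$ and large $p$ we prove the converse. Thus ${\bf Sp}_4/\B$ is not $\D_{\rho/2}$-affine for any odd $p$, although it is so in characteristic zero. On the other hand, for a simple group of any rank with Coxeter number $h$, the variety $\G/\B$ is $\D_{\rho/h}$-affine for all large $p$. Finally, for large $p$ the localization theorem holds on every $\G/{\bf P}$ for almost all twists. This includes the counterexamples just quoted.

We do not prove the converse for all $p$ and all $\lambda$. Apart from the theorem on ${\bf Sp}_4$, our positive results need $p$ to be large and need a condition on the $p$-adic digits of $\lambda$. We do not know whether these restrictions can be removed.

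The method of \cite{Sam} is to show that each term of Haastert's $p$-filtration has no higher cohomology. We only show that each cohomology class dies further up the filtration. For ${\bf Sp}_4$ we use an induction on the Weyl group, modelled on the intertwining functors of \cite{BB2}. As in \cite{KaLau}, the obstructions come from modules supported on Schubert varieties. The results for large $p$ use the translation principle of \cite{BB,BMR}, the theory of primitive ideals, and a transfer from characteristic zero by ultraproducts in the manner of \cite{DS}.

\section{\bf Preliminaries}

Let $k$ be algebraically closed of characteristic $p>0$, and let $\G$ be semisimple and simply connected. Write $\Lambda$ for the weight lattice, $\Phi\supset\Phi^+\supset S$ for the roots, positive roots and simple roots, and $W$ for the Weyl group. Let $\omega_\alpha$ be the fundamental weights, $\rho$ their sum, and $h$ the largest Coxeter number of a simple factor. The roots of $\B$ are negative, so $\Oo(\chi)$ is globally generated on $X=\G/\B$ for dominant $\chi$.

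For $J\subset S$ let $\Phi_J$ be the root subsystem it generates, and let $\pi_J:X\to X_J=\G/{\bf P}_J$ be the projection. Put $\Lambda_J={\rm Pic}\,X_J=\bigoplus_{\alpha\notin J}\Z\omega_\alpha$. The absolute Frobenius morphism is $\F$, and $q$ always stands for $p^n$.

A weight $\lambda\in\Lambda\otimes\Z_p$ has a unique expansion $\lambda=\sum_{n\ge0}p^nb_n$, where the {\it digits} $b_n\in\Lambda$ satisfy $0\le\pr{b_n}{\alpha}<p$ for $\alpha\in S$. Write
$$
\nu_n=\sum_{j<n}p^jb_j,\qquad \lambda=\nu_n+q\lambda^{(n)} .
$$
If $Y=X_J$ and $\lambda\in\Lambda_J\otimes\Z_p$, we set
$$
\Ee_n=\F^n_*\Oo_Y(\nu_n),\qquad \D_\lambda=\bigcup_n{\mathcal End}(\Ee_n).
$$
For integral $\lambda$ this is the sheaf of differential operators on $\Oo(\lambda)$ \cite{Haas}. Modules are left modules and are quasi-coherent over $\Oo_Y$.

Put $I(\lambda)=\{\alpha\in S:\pr{\lambda}{\alpha}\in\Z\}$. We call $\lambda$ {\it admissible} if
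\begin{itemize}
\item[(A1)] $\pr{\lambda}{\alpha}\ge0$ for all $\alpha\in I(\lambda)$;
\item[(A2)] every root $\gamma$ with $\pr{\lambda}{\gamma}\in\Z$ belongs to $\Phi_{I(\lambda)}$;
\item[(A3)] every connected component of $I(\lambda)$ in the Dynkin diagram has at most two vertices.
\end{itemize}
A weight $b\in\Lambda$ is {\it $(I,C)$-generic} if, for every $\gamma\in\Phi\setminus\Phi_I$, the number $\pr{b}{\gamma}$ is not congruent modulo $p$ to an integer in $[-C,C]$. Our results are the following.

\begin{theorem}\label{th:B2}
Let $\G={\bf Sp}_4$, let $p$ be any prime, and let $\lambda\in\Lambda$. Then $X$ is $\D_\lambda$-affine if and only if $\lambda$ is dominant.
\end{theorem}

\begin{theorem}\label{th:nec}
Let $\G$, $p$ and $\lambda\in\Lambda\otimes\Z_p$ be arbitrary. If $X$ is $\D_\lambda$-affine, then $\lambda$ is admissible.
\end{theorem}

\begin{theorem}\label{th:suf}
There is an integer $C\ge1$, depending only on $\Phi$, with the following property. Let $p>C$ and $I\subset S$, and suppose that infinitely many digits of $\lambda$ are $(I,C)$-generic.
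\begin{itemize}
\item[(i)] If $\lambda$ is admissible and $I(\lambda)=I$, then $X$ is $\D_\lambda$-affine.
\item[(ii)] If $\lambda\in\Lambda_I\otimes\Z_p$, then $X_I$ is $\D_\lambda$-affine.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
{\rm (i)} Let $N\ge1$, $p>N(C+h)$ and $\lambda\in\frac1N\Lambda$. Then $X$ is $\D_\lambda$-affine if and only if $\lambda$ is admissible.

{\rm (ii)} If $p>(2C+1)|\Phi^+|$, then every $X_I$ is $\D_\lambda$-affine for Haar almost all $\lambda\in\Lambda_I\otimes\Z_p$.
\end{corollary}

\begin{proof}
(i) Let $\lambda$ be admissible and $I=I(\lambda)$. For large $n$ the weight $\lambda^{(n)}\in\frac1N\Lambda$ has all its coordinates in $[-1,0]$. For $\gamma\notin\Phi_I$, the number $t=\pr{\lambda^{(n)}}{\gamma}$ is not an integer, by (A2), and $|t|<h$. So for an integer $m$ with $|m|\le C$, the integer $N(t-m)$ is nonzero and of absolute value less than $p$. Since $b_n\equiv\lambda^{(n)}\pmod p$, the digit $b_n$ is $(I,C)$-generic. Now apply Theorems \ref{th:nec} and \ref{th:suf}.

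(ii) The digits are independent and uniformly distributed in $\Lambda_I/p\Lambda_I$. Each $\gamma\notin\Phi_I$ defines a nonzero linear form on this space. Hence a digit fails to be generic with probability at most $(2C+1)|\Phi^+|/p<1$.
\end{proof}

Our proof gives no value for $C$. For generic twists on $X$ there is an explicit bound, which for ${\bf Sp}_4$ reads $p\ge13$.

\begin{theorem}\label{th:eff}
Let $\G$ be simple and $p>h(h-1)$. Suppose there are infinitely many $n$ such that, for all $\gamma\in\Phi^+$, the coefficient of $p^n$ in the $p$-adic expansion of $\pr{\lambda+\rho}{\gamma}$ lies in $[h-1,p-h]$. Then $X$ is $\D_\lambda$-affine. Almost all $\lambda$ satisfy this hypothesis.
\end{theorem}

We now collect some general facts about $Y=X_J$. Call $\lambda$ {\it acyclic} on $Y$ if no $\D_\lambda$-module has higher cohomology. Every module has a left resolution by direct sums of the modules $\D_\lambda\otimes\Oo(-\chi)$ with $\chi$ dominant, so it is enough to test these. Pull-back to $X$ preserves cohomology. Hence a weight of $\Lambda_J\otimes\Z_p$ that is acyclic on $X$ is acyclic on $Y$.

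Let $\omega_Y=\Oo(-\kappa)$ and put
$$
\Ee'_n=\big(\F^n_*\Oo(\nu_n+\chi)\big)^*=\F^n_*\Oo\big((q-1)\kappa-\nu_n-\chi\big).
$$
For $m\ge n$ we have $\Ee_m=\F^{m-n}_*\big(\Ee_n\otimes\Oo((\nu_m-\nu_n)/q)\big)$. This gives the Frobenius descent isomorphism
\begin{equation}\label{eq:descent}
\F^n_*\big(\D_\lambda\otimes\Oo(-\chi)\big)=\Ee_n\otimes\D_{\lambda^{(n)}}\otimes\Ee'_n .
\end{equation}
The subsheaves $\Ee_n\otimes\Ee'_n$, which correspond to $\Oo\subset\D_{\lambda^{(n)}}$, increase with $n$ and exhaust $\D_\lambda\otimes\Oo(-\chi)$. Also, if $\Mm$ is a $\D_{\lambda^{(n)}}$-module, then $\Oo(\nu_n)\otimes\F^{n*}\Mm$ is a $\D_\lambda$-module with the same cohomology as $\Ee_n\otimes\Mm$.

\begin{lemma}\label{lem:split}
Let $\eta\in\Lambda_J$, and suppose that $\mu=\nu_n-q\eta$ and $(q-1)\kappa-\mu$ are dominant. Then $\Oo(\eta)$ is a direct summand of $\Ee_n$. If moreover $\lambda$ is acyclic on $Y$, then so is $\lambda^{(n)}+\eta$.
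\end{lemma}

\begin{proof}
The variety $Y$ is Frobenius split, and multiplication of sections of dominant line bundles is surjective \cite[Chapters 2 and 3]{BK}. So there are sections $s$ of $\Oo(\mu)$ and $t$ of $\Oo((q-1)\kappa-\mu)$ such that the trace $\F^n_*\omega_Y^{1-q}\to\Oo$ does not kill $st$. They split $\Oo$ off $\F^n_*\Oo(\mu)=\Ee_n\otimes\Oo(-\eta)$. The last assertion follows from the sentence preceding the lemma.
\end{proof}

The next lemma extends Haastert's quasi-affinity theorem to $p$-adic weights.

\begin{lemma}\label{lem:gen}
If $\lambda$ satisfies {\rm (A1)}, then every $\D_\lambda$-module on $X$ is generated by its global sections, and $Y$ is $\D_\lambda$-affine as soon as $\lambda$ is acyclic on $Y$. If $\lambda$ violates {\rm (A1)}, then $X$ is not $\D_\lambda$-affine.
\end{lemma}

\begin{proof}
Work first on $X$, where $\kappa=2\rho$. By (A1), $q-1-\pr{\nu_n}{\alpha}\to\infty$ for all $\alpha\in S$. So $(q-1)\rho-\nu_n-\chi$ is dominant for large $n$. The bundle $\F^n_*\Oo((q-1)\rho)$ is trivial \cite[II.3]{Jan}, and $\Ee'_n$ is then a quotient of a sum of copies of it. Also $\Oo$ is a summand of $\Ee_n$ by Lemma \ref{lem:split}. Thus global sections generate $\Ee_n\otimes\Ee'_n$ over ${\mathcal End}(\Ee_n)$. They therefore generate $\D_\lambda\otimes\Oo(-\chi)$, and hence every module.

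Pulling back to $X$, we see that every nonzero module on $Y$ has a nonzero section. If $\Gamma$ is exact, this implies generation by global sections.

Finally, suppose that $m=\pr{\lambda}{\alpha}$ is a negative integer. Then the $\D_\lambda$-module $\Oo(m\omega_\alpha)\otimes\pi_\alpha^*\D_{\lambda-m\omega_\alpha}$ has no nonzero global section.
\end{proof}

\section{\bf Proof of Theorem \ref{th:B2}}

Call a vector bundle $\Ee$ on a smooth projective variety $Y$ of dimension $d$ {\it $\D$-acyclic} if $\Hh^i(Y,\Ee\otimes\Mm)=0$ for all $i>0$ and all $\D_Y$-modules $\Mm$. Recall that $\D_Y={\mathcal H}^d_\Delta(\Oo_Y\boxtimes\omega_Y)$, where $\Delta$ is the diagonal. Hence $\Ee$ is $\D$-acyclic if and only if
\begin{equation}\label{eq:loc}
\Hh^{d+i}_\Delta(Y\times Y,\Ee\boxtimes\Ll)=0\quad\text{for all $i>0$ and all line bundles }\Ll .
\end{equation}

By Lemma \ref{lem:gen}, we have to show that $\Oo(\lambda)$ is $\D$-acyclic for dominant $\lambda$. The two varieties $X_\alpha$ are $\Pp^3$ and the quadric $\Q_3$. We have ${\rm R}^1\pi_{\alpha*}\Oo(\lambda)=0$. The bundle $\pi_{\alpha*}\Oo(\lambda)$ has no higher cohomology, by Kempf vanishing. It is globally generated, because sections of $\Oo(\lambda)$ restrict surjectively to the fibres of $\pi_\alpha$. So the theorem follows from the two propositions below.

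\begin{proposition}
Let $\G$ be arbitrary and let $\Ee$ be a vector bundle on $X$. Suppose that, for all $\alpha\in S$, we have ${\rm R}^1\pi_{\alpha*}\Ee=0$ and $\pi_{\alpha*}\Ee$ is $\D$-acyclic. Then $\Ee$ is $\D$-acyclic.
\end{proposition}

\begin{proof}
Let $O_w\subset X\times X$ be the $\G$-orbit of $(\B,w\B)$, and let $c_w$ be its codimension. Fix $i>0$ and $\Ll$, and put
$$
H(w)=\Hh^{c_w+i}_{O_w}(X\times X,\Ee\boxtimes\Ll).
$$
The open orbit $O_{w_0}$ is affine, so $H(w_0)=0$. We want $H(1)=0$. It suffices to produce a surjection $H(s_\alpha w)\to H(w)$ whenever $s_\alpha w>w$.

The set $Z=O_w\cup O_{s_\alpha w}$ is the preimage of a $\G$-orbit $Z'\subset X_\alpha\times X$ of codimension $c_w-1$, and $O_w$ is closed in $Z$. There is an exact sequence
$$
H(s_\alpha w)\to H(w)\to\Hh^{c_w+i}_Z(X\times X,\Ee\boxtimes\Ll)=\Hh^{c_w+i}_{Z'}(X_\alpha\times X,\pi_{\alpha*}\Ee\boxtimes\Ll).
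$$
Let ${\mathcal H}^j$ be the sheaf on $X_\alpha$ associated with
$$
V\longmapsto\Hh^j_{Z'\cap(V\times X)}(V\times X,\Oo\boxtimes\Ll).
$$
It is a quasi-coherent $\D_{X_\alpha}$-module.

Since $s_\alpha w>w$, we have ${\bf P}_\alpha\cap w\B w^{-1}=\B\cap w\B w^{-1}$. So $Z'\simeq O_w$, and $Z'\to X_\alpha$ is an affine morphism followed by the $\Pp^1$-bundle $\pi_\alpha$. As $Z'$ is smooth, its local cohomology sheaf is concentrated in degree $c_w-1$ and is filtered by $\Oo_{Z'}$-modules. It follows that ${\mathcal H}^j=0$ for $j>c_w$. By hypothesis, $\pi_{\alpha*}\Ee\otimes{\mathcal H}^j$ has no higher cohomology. The Leray spectral sequence now shows that the last group in the exact sequence is zero.
\end{proof}

\begin{proposition}
Let $Y$ be $\Pp^d$ or $\Q_3$. Every globally generated vector bundle $\Ee$ on $Y$ without higher cohomology is $\D$-acyclic.
\end{proposition}

\begin{proof}
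Put $d=\dim Y$ and $U_Y=(Y\times Y)\setminus\Delta$. By K\"unneth, $\Ee\boxtimes\Ll$ has no cohomology above degree $d$. So (\ref{eq:loc}) will follow from
\begin{equation}\label{eq:U}
\Hh^j(U_Y,\Ee\boxtimes\Ll)=0\quad\text{for }j\ge d .
\end{equation}

The variety $U_{\Pp^d}$ is the quotient by ${\bf G}_m^2$ of the set of $2\times(d+1)$ matrices of rank two. The complement of this set is Cohen--Macaulay of codimension $d$. In characteristic $p$, the local cohomology of a polynomial ring along such a subvariety vanishes above the codimension \cite[III.4.1]{PS}. Hence all $\Oo(a,b)$, and therefore all coherent sheaves on $U_{\Pp^d}$, have no cohomology in degrees $\ge d$. This settles the case of $\Pp^d$.

Let $Y=\Q_3$ and $p=2$. Write the quadric as $x_0^2=x_1x_2+x_3x_4$. Forgetting $x_0$ gives a finite bijective map $\Q_3\to\Pp^3$. So $U_{\Q_3}$ is finite over $U_{\Pp^3}$, and (\ref{eq:U}) follows.

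Let $Y=\Q_3$ and $p>2$. Since $U_{\Q_3}$ is closed in $U_{\Pp^4}$, only $j=3$ matters, and $\Hh^3(U_{\Q_3},-)$ is right exact. As $\Ee$ is a quotient of a sum of copies of $\Oo(-1)$, it suffices to prove (\ref{eq:U}) for $\Oo(-1)$. This bundle has no cohomology, so
$$
\Hh^3(U_{\Q_3},\Oo(-1)\boxtimes\Ll)=\Hh^4_\Delta(\Q_3\times\Q_3,\Oo(-1)\boxtimes\Ll).
$$
For odd $p$ the weight $0$ is acyclic on $\Q_3$ (\cite{Lan}, or \cite[Lemma 3.2]{Sam}). By Lemma \ref{lem:split}, $\Oo(-1)$ is then $\D$-acyclic, so the right hand side vanishes.
\end{proof}

\section{\bf Proof of Theorem \ref{th:nec}}

We use the direct image $i_+$ for a closed embedding $i:Z\to V$ of smooth varieties \cite{Haas2}. Its construction is local, so it applies to twisted modules. If $\Nn$ is the normal bundle, then $i_+\Mm$ has an increasing exhaustive filtration with quotients
\begin{equation}\label{eq:gr}
\Mm\otimes\det\Nn\otimes({\sf S}^m\Nn^*)^*,\qquad m\ge0 .
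\end{equation}

\begin{lemma}\label{lem:levi}
Let $J\subset S$, and let $w\in W$ satisfy $w^{-1}\Phi_J^+\subset\Phi^+$. Let $Y$ be the flag variety of the Levi subgroup ${\bf L}_J$. If $\mu\in\Lambda\otimes\Z_p$ is acyclic on $X$, then the restriction of $w(\mu+\rho)-\rho$ to the coroots of ${\bf L}_J$ is acyclic on $Y$.
\end{lemma}

\begin{proof}
Identify $Y$ with ${\bf L}_Jw\B/\B$, and put $Z={\bf P}_Jw\B/\B$. Let ${\bf G}_m$ act through a central cocharacter of ${\bf L}_J$ with positive weights on the unipotent radical of ${\bf P}_J$. Then $Y$ is a component of the fixed locus, $Z$ is its attracting set, and the limit map $r:Z\to Y$ is affine. The weights of $r_*\Oo_Z$ are $\le0$, and the part of weight zero is $\Oo_Y$. The weights of $\Nn|_Y$ are negative, where $\Nn$ is the normal bundle of $Z$.

An invertible graded module over $r_*\Oo_Z$ is generated by its component of top weight. So there are canonical equivariant isomorphisms $\Oo(\chi)|_Z\simeq r^*\Oo_Y(w\chi)$ for $\chi\in\Lambda$.

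The inclusion $Z\to X$ is an affine morphism. Indeed, ${\bf P}_Jw\B\subset\G$ is the preimage of a Schubert cell of ${\bf P}_J\backslash\G$, and this cell is an affine variety. Factor the inclusion as a closed embedding $i$ followed by a ${\bf G}_m$-stable open embedding $j$.

Given a $\D_{w\mu}$-module $\Mm$ on $Y$, form the $\D_\mu$-module $\Mm'=j_*i_+r^*\Mm$ on $X$. Since $Z\to X$ is affine, $j_*$ preserves the filtration (\ref{eq:gr}). Everything is ${\bf G}_m$-equivariant, with trivial action on $\Mm$. The cohomology of the $m$-th quotient is that of
$$
\Mm\otimes r_*\big(\det\Nn\otimes({\sf S}^m\Nn^*)^*\big)
$$
on $Y$. The top weight occurs only for $m=0$, where it gives $\Mm\otimes\det\Nn|_Y$. Thus $\Hh^\bullet(Y,\Mm\otimes\det\Nn|_Y)$ is a direct summand of $\Hh^\bullet(X,\Mm')$, and it vanishes in positive degrees.

It remains to identify $\det\Nn|_Y$. The torus weights of $\Nn$ at $w\B$ form the set $(w\Phi^+\cap\Phi^+)\setminus\Phi_J^+$. Their sum is $w\rho+\rho-\sum_{\gamma\in\Phi_J^+}\gamma$, and this agrees with $w\rho-\rho$ on the coroots of ${\bf L}_J$.
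\end{proof}

\begin{lemma}\label{lem:rank3}
If $\G$ is simple of rank three, then no dominant $\lambda\in\Lambda$ is acyclic on $X$.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is acyclic. For large $n$ we have $\lambda^{(n)}=0$, so the weight $0$ is acyclic on $X$ by Lemma \ref{lem:split}. It is then acyclic on every $Y=\G/{\bf P}$. Let ${\bf P}$ be maximal and $\omega_Y=\Oo(-e)$. The same lemma shows that $\Oo(-j)$ is $\D$-acyclic for $0\le j<e$. We contradict this with the module $\Mm=i_+\Oo_Z$, where $Z\subset Y$ is a fixed component of a ${\bf G}_m$-action. The cohomology of $\Mm(-j)$ is graded, and we compute one graded piece from (\ref{eq:gr}).

In types ${\bf A}_3$ and ${\bf B}_3$ take $Y={\rm Gr}_{2,4}=\Q_4$ and the spinor variety $Y=\Q_6$, respectively. Write $Y=\Q_{2m}\subset\Pp(V\oplus V^*)$, so that $e=2m$. Let ${\bf G}_m$ scale $V$, and take $Z=\Pp(V)=\Pp^m$. Then $\Nn=\Omega^1_Z(2)$ has a single nonzero weight, and $\det\Nn=\Oo(m-1)$. So the quotients in (\ref{eq:gr}) have distinct weights. For $j=m+1<e$, the group $\Hh^1(Y,\Mm(-j))$ therefore contains
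$$
\Hh^1(Z,\Nn\otimes\det\Nn(-j))=\Hh^1(Z,\Omega^1_Z)\ne0 .
$$

In type ${\bf C}_3$ take the Lagrangian Grassmannian $Y$, for which $e=4$. Let ${\bf G}_m$ act on the symplectic space with weights $(1,0,0,0,0,-1)$. Let $Z\simeq\Q_3$ consist of the Lagrangians that contain the first basis vector, and let ${\mathcal U}$ be the tautological rank two bundle on $Z$. Then $\Nn={\mathcal U}^*\oplus\Oo$, with weights $-1$ and $-2$, and $\det\Nn=\Oo(1)$.

Take $j=3$. The part of $\Mm(-3)$ of weight two below the top is filtered by $\Oo_Z(-2)$ and $({\sf S}^2{\mathcal U})^*(-2)={\mathcal T}_Z(-2)$. The first of these has no cohomology. The second has nonzero $\Hh^1$, by the sequence
$$
0\to{\mathcal T}_Z(-2)\to{\mathcal T}_{\Pp^4}(-2)|_Z\to\Oo_Z\to0,
$$
whose middle term has no nonzero sections. Hence $\Hh^1(Y,\Mm(-3))\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Condition (A1) holds by Lemma \ref{lem:gen}. Condition (A3) follows from Lemma \ref{lem:rank3} and from Lemma \ref{lem:levi} with $w=1$ and $J\subset I(\lambda)$ connected with three vertices.

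Suppose that (A2) fails for a positive root $\gamma$. Then $\gamma^\vee$ involves $\alpha^\vee$ for some simple root $\alpha\notin I(\lambda)$, so $\pr{\nu_n}{\gamma}\to\infty$. The number
$$
\pr{\lambda^{(n)}}{\gamma}=\big(\pr{\lambda}{\gamma}-\pr{\nu_n}{\gamma}\big)/q
$$
lies in $\Z_p\cap\Z[1/p]=\Z$, and it is negative for large $n$. By (A1), all coordinates of $\nu_n$ are at most $q-2$ for large $n$. So Lemma \ref{lem:split} applies with $\eta=-\rho$, and $\mu=\lambda^{(n)}-\rho$ is acyclic on $X$.

Choose $w$ such that $w\gamma$ is simple, and apply Lemma \ref{lem:levi} with $J=\{w\gamma\}$. It shows that the integer $m=\pr{\lambda^{(n)}}{\gamma}-1\le-2$ is acyclic on $\Pp^1$. This is false, since $\Hh^1(\Pp^1,\Oo(m))\ne0$.
\end{proof}

\section{\bf Proof of Theorems \ref{th:suf} and \ref{th:eff}}

The sheaf $\D_\lambda^{\le m}$ of operators of order at most $m$ is a coherent sheaf on the $m$-th infinitesimal neighbourhood of $\Delta\subset Y\times Y$. Let $g_\alpha$ be transition functions for $\Oo(\omega_\alpha)$. Then $\D_\lambda^{\le m}$ is obtained by twisting $\D_Y^{\le m}$ with the cocycle
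$$
\prod_\alpha\big(g_\alpha(x)/g_\alpha(y)\big)^{\pr{\lambda}{\alpha}},
$$
expanded by the binomial series. This formula defines $\D_b^{\le m}$ over any $\Z[1/m!]$-algebra $R$, for $b\in\Lambda_J\otimes R$, compatibly with base change. In particular, for $m<p$ the sheaf $\D_\lambda^{\le m}$ depends only on $\lambda$ modulo $p$. In characteristic zero the union of the $\D_b^{\le m}$ is the usual twisted sheaf $\D_b$.

In this section and the next, $(Y,I)$ is a pair of one of two kinds:
\begin{itemize}
\item[(i)] $Y=X$, and the components of $I$ have at most two vertices;
\item[(ii)] $Y=X_I$, and $I$ is arbitrary.
\end{itemize}
A sheaf or complex $\Ee$ on $Y$ is {\it positive} if $\Hh^i(Y,\Ee\otimes\Oo(\chi))=0$ for all $i>0$ and all dominant $\chi\in{\rm Pic}\,Y$.

\begin{proposition}\label{prop:transfer}
There is an integer $C\ge1$, depending only on $\Phi$, with the following property. Let $p>C$, let $b\in\Lambda_I$ be $(I,C)$-generic, and let $\Ee,\Ee'$ be positive vector bundles on $Y$. Then the map
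$$
\Hh^i(Y,\Ee\otimes\Ee')\to\Hh^i(Y,\Ee\otimes\D_b^{\le C}\otimes\Ee')
$$
is zero for all $i>0$.
\end{proposition}

The point is that $C$ does not depend on the ranks of the bundles. The proof is given in the last section.

\begin{proof}[Proof of Theorem \ref{th:suf}]
In both cases $\lambda$ satisfies (A1). In case (ii) this is because the digits of a negative integer are eventually $p-1$. By Lemma \ref{lem:gen}, it suffices to show that every class $\xi\in\Hh^i(Y,\D_\lambda\otimes\Oo(-\chi))$ with $i>0$ is zero.

For all large $n$, the class $\xi$ comes from $\Hh^i(Y,\Ee_n\otimes\Ee'_n)$, the digit $b_n$ lies in $\Lambda_I$, and $(q-1)\kappa-\nu_n-\chi$ is dominant. The bundles $\Ee_n$ and $\Ee'_n$ are then positive, by the projection formula and Kempf vanishing. Choose such an $n$ with $b_n$ generic. We have $\D^{\le C}_{\lambda^{(n)}}=\D^{\le C}_{b_n}$, so Proposition \ref{prop:transfer} and (\ref{eq:descent}) give $\xi=0$.
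\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eff}]
The hypothesis implies (A1). By Lemma \ref{lem:gen} every module has a free resolution, so it suffices to prove that $\D_\lambda$ has no higher cohomology.

The bundle $\Ee_n$ is associated with the $\G_n\B$-module induced from $\nu_n$, where $\G_n$ is the Frobenius kernel. The weights of this module lie in $\nu_n-(q-1)\rho+(q-1)\Pi$, where $\Pi$ is the convex hull of $W\rho$. Its composition factors have the form $L\otimes q\eta$, with $L$ a simple $\G$-module \cite[II.9]{Jan}. Hence $\Ee_n$ is filtered by line bundles $\Oo(\eta)$. Since $q\eta$ is the barycentre of the weights of $L\otimes q\eta$, we have
$$
q(b_n+\eta+\rho)\in\nu_{n+1}+\rho+(q-1)\Pi .
$$
Thus $\pr{b_n+\eta+\rho}{\gamma}$ differs from $\pr{\nu_{n+1}+\rho}{\gamma}/q$ by less than $h-1$. If $n$ is as in the hypothesis, the latter number lies in $[h-1,p-h+1)+p\Z$. So all the weights $b_n+\eta$ lie in one open alcove.

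Let $\D^{\rm cr}_\mu$ be the sheaf of crystalline differential operators on $\Oo(\mu)$. We use two facts from \cite[\S3.4 and \S6.1]{BMR}, valid for $p>h$. First, $\D^{\rm cr}_\mu$ has no higher cohomology. Second, if $\mu$ and $\mu'$ lie in the same open alcove, then ${\rm R}\Gamma$ turns tensoring with $\Oo(\mu'-\mu)$ into the translation functor, which is exact. So
$$
\Oo(\eta)\otimes\D^{\rm cr}_{b_n}\otimes\Oo(-\eta')=\Oo(\eta-\eta')\otimes\D^{\rm cr}_{b_n+\eta'}
$$
has no higher cohomology, for any $\eta,\eta'$ occurring in the filtration. The same is then true of $\Ee_n\otimes\D^{\rm cr}_{b_n}\otimes\Ee_n^*$. The inclusion $\Oo\subset\D_{\lambda^{(n)}}$ factors through $\D^{\rm cr}_{b_n}$. By (\ref{eq:descent}), the map $\Hh^i(X,\Ee_n\otimes\Ee_n^*)\to\Hh^i(X,\D_\lambda)$ is therefore zero for $i>0$. This holds for infinitely many $n$, so $\Hh^i(X,\D_\lambda)=0$.

For the last assertion, reduce the coordinates of $\lambda+\rho$ modulo $p^{n+1}$ and divide by $p^{n+1}$. This gives a point $x$ of the unit cube. The condition on $n$ holds if
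$$
(h-1)/p<\pr{x}{\gamma}<1-(h-1)/p\quad\text{for all }\gamma\in\Phi^+ .
$$
The highest coroot has height $h-1$, so this open region is nonempty for $p>h(h-1)$. Hence some finite block of leading digits forces the condition. Almost every weight contains this block infinitely often.
\end{proof}

\section{\bf End of the proof}

We first prove an analogue of Proposition \ref{prop:transfer} over an algebraically closed field $K$ of characteristic zero.

\begin{proposition}\label{prop:zero}
Let $b\in\Lambda_I\otimes K$ satisfy $\pr{b}{\gamma}\notin\Z$ for all $\gamma\in\Phi\setminus\Phi_I$. Let $\Ee$ be a positive complex on $Y_K$, placed in degrees $\le0$, whose terms are direct sums of line bundles. Then $\Hh^i(Y_K,\Ee\otimes\Mm)=0$ for all $i>0$ and all $\D_b$-modules $\Mm$.
\end{proposition}

\begin{proof}
We drop the subscript $K$. For every $\chi\in\Lambda_I$ the weight $b+\chi+\rho$ is regular and dominant. In case (ii), pulling back to $X$ and applying \cite{BB} shows that no $\Oo(\chi)\otimes\Mm$ has higher cohomology. This proves the claim in that case.

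Now consider case (i). The ring $A=\Gamma(X,\D_b)$ is a central quotient of $U(\mathfrak g)$, and $\Gamma$ identifies $\D_b$-modules with $A$-modules \cite{BB}.

\smallskip
{\it Step 1: the prime ideals of $A$.} For $J\subset I$ let $\D_J$ be the sheaf $\D_b$ on $X_J$. The module $\pi_J^*\D_J$ is a quotient of $\D_b$. Since $\Gamma$ is exact, $A$ maps onto $A_J=\Gamma(X_J,\D_J)$; call the kernel $\mathfrak p_J$. The ring $A_J$ is a domain of Gelfand--Kirillov dimension $2\dim X_J$ (compare \cite{BoBr}). The ideals $\mathfrak p_J$ are distinct, because the modules $\pi_J^*\D_J$ have distinct characteristic varieties.

We use three standard facts \cite{Dix,Jan2}:
\begin{itemize}
\item every prime ideal of $A$ is primitive;
\item the primitive ideals of $A$ are in bijection with the left cells of the integral Weyl group, which here is $W_I$ (for components of rank at most two see already \cite{BJ});
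\item $A$ has finite length as a bimodule.
\end{itemize}
A Weyl group of rank one has two left cells, and an irreducible one of rank two has four. So $A$ has $2^{|I|}$ prime ideals, and they are exactly the $\mathfrak p_J$. The third fact shows that the domain $A_J$ has a smallest nonzero two-sided ideal $\mathfrak m_J$.

\smallskip
{\it Step 2: for $j>0$ and $\chi\in\Lambda_J$, the ideal $\mathfrak m_J$ kills the right module $B=\Hh^j(X_J,\Oo(\chi)\otimes\D_J)$.} The space $B$ is a $U(\mathfrak g)$-bimodule. For the order filtration, both actions induce the same ${\sf S}\mathfrak g$-module structure on ${\rm gr}\,B$, and ${\rm gr}\,B$ is a subquotient of $\Hh^j(T^*X_J,\Oo(\chi))$. The moment map $T^*X_J\to\mathfrak g^*$ is proper and generically finite onto its image. So ${\rm gr}\,B$ is finitely generated, with support of dimension less than $2\dim X_J$.

In particular $B$ has finitely many generators, say $r$, as a left module. The quotient of $A_J$ by the right annihilator of $B$ embeds in the right module $B^r$. Comparing Gelfand--Kirillov dimensions, we see that this annihilator is nonzero. Hence it contains $\mathfrak m_J$.

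\smallskip
{\it Step 3: the complex ${\rm R}\pi_{J*}\Ee$ has no cohomology sheaves in positive degrees.} Let $s$ be a nonzero section of an ample bundle $\Oo(\chi)$ on $X_J$. The $i$-th cohomology of our complex over the affine open set $\{s\ne0\}$ is $\varinjlim_m\Hh^i(X,\Ee\otimes\Oo(m\chi))$. This is zero for $i>0$, by positivity. Consequently ${\rm R}\pi_{J*}\Ee$ is represented by a complex of direct sums of line bundles in degrees $\le0$.

\smallskip
{\it Step 4.} Suppose the proposition is false. Let $i>0$ be maximal such that the functor $\Hh^i(X,\Ee\otimes-)$ is nonzero on $\D_b$-modules. This functor is right exact and commutes with direct sums. So it equals $H\otimes_A\Gamma(-)$, where $H=\Hh^i(X,\Ee\otimes\D_b)\ne0$.

Choose a two-sided ideal $\mathfrak p$ that is maximal subject to $H\mathfrak p\ne H$. If $\mathfrak a$ and $\mathfrak b$ strictly contain $\mathfrak p$, then $H\mathfrak a\mathfrak b=H$, so $\mathfrak a\mathfrak b\not\subset\mathfrak p$. Thus $\mathfrak p$ is prime, and $\mathfrak p=\mathfrak p_J$ for some $J$ by Step 1. We get
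$$
0\ne H/H\mathfrak p=\Hh^i(X,\Ee\otimes\pi_J^*\D_J)=\Hh^i(X_J,{\rm R}\pi_{J*}\Ee\otimes\D_J).
$$
By Step 3, this right $A_J$-module has a finite filtration by subquotients of direct sums of modules $B$ as in Step 2. So a power of $\mathfrak m_J$ kills it. But the maximality of $\mathfrak p$ gives $(H/H\mathfrak p)\mathfrak m_J=H/H\mathfrak p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Suppose that no $C$ works. For each $c\ge1$ choose a counterexample with $C=c$. It consists of a field $k_c$ of characteristic greater than $c$, a weight $\beta_c$, bundles $\Ee_c$ and $\Ee'_c$, and a class $\xi_c\in\Hh^i(\Ee_c\otimes\Ee'_c)$ with nonzero image in $\Hh^i(\Ee_c\otimes\D^{\le c}_{\beta_c}\otimes\Ee'_c)$.

Fix a nonprincipal ultrafilter on the positive integers, and write $\prod^*$ for ultraproducts. We may assume that $i$ and the type of $(Y,I)$ do not depend on $c$, and we regard $Y$ as defined over $\Z$. The field $K=\prod^*k_c$ is algebraically closed of characteristic zero. The weight $b=(\beta_c)\in\Lambda_I\otimes K$ satisfies the hypothesis of Proposition \ref{prop:zero}.

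Let $d=\dim Y$, and fix a very ample bundle $\Oo(1)$ on $Y$. A positive bundle is $d$-regular in the sense of Castelnuovo and Mumford. If $\mathcal F$ is $m$-regular, then the kernel of $\Hh^0(\mathcal F(m))\otimes\Oo(-m)\to\mathcal F$ is $(m+d+1)$-regular. This follows from the long exact sequence and Kempf vanishing. So $\Ee_c$ and $\Ee'_c$ have left resolutions with terms
$$
V_{c,s}\otimes\Oo(-m_s)\quad\text{and}\quad V'_{c,t}\otimes\Oo(-m_t),\qquad s,t\ge0,
$$
where $m_s=d+s(d+1)$ is independent of $c$. The differentials are linear maps with coefficients in the free abelian group $\Hh^0(Y_\Z,\Oo(d+1))$, which has finite rank. They therefore pass to ultraproducts and define a double complex $\Cc$ on $(Y\times Y)_K$ with terms
$$
\Cc^{-s,-t}=W_{s,t}\otimes\big(\Oo(-m_s)\boxtimes\Oo(-m_t)\big),\qquad W_{s,t}={\textstyle\prod^*}(V_{c,s}\otimes V'_{c,t}).
$$

Fix $m$, and let $R$ be the polynomial ring over $\Z[1/m!]$ in the coordinates of a weight of $\Lambda_I$. The weights $b$ and $\beta_c$ give maps $R\to K$ and, for $c\ge m$, maps $R\to k_c$. For a coherent sheaf $\mathcal A$ on $(Y\times Y)_R$ that is flat over $R$, we claim there is an isomorphism, natural in $\mathcal A$,
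\begin{equation}\label{eq:ultra}
\Hh^j(\Cc\otimes\mathcal A_K)\simeq{\textstyle\prod^*}\,\Hh^j\big((\Ee_c\boxtimes\Ee'_c)\otimes\mathcal A_{k_c}\big).
\end{equation}
To see this, fix a finite affine cover defined over $\Z$. Let $P_{s,t}$ be the \v{C}ech complex of $\mathcal A(-m_s,-m_t)$. It is a bounded complex of flat $R$-modules, quasi-isomorphic to a bounded complex of finitely generated projective ones. Hence the natural map
$$
W_{s,t}\otimes_RP_{s,t}\to{\textstyle\prod^*}\big((V_{c,s}\otimes V'_{c,t})\otimes_RP_{s,t}\big)
$$
is a quasi-isomorphism. Only finitely many pairs $(s,t)$ contribute to each total degree, so (\ref{eq:ultra}) follows.

For fixed $t$, the corresponding row of $\Cc$ has the form $\Cc_t\boxtimes\Oo(-m_t)$. Here $\Cc_t$ is the complex on $Y_K$ obtained in the same way from the positive bundles $\Ee_c\otimes V'_{c,t}$. The argument for (\ref{eq:ultra}), applied on $Y$ with $\mathcal A=\Oo(\chi)$, shows that $\Cc_t$ is positive. By Proposition \ref{prop:zero}, the complex $\Cc_t\otimes\D_b\otimes\Oo(-m_t)$ has no cohomology in positive degrees. The rows are placed in degrees $-t\le0$, so $\Hh^i(\Cc\otimes\D_b)=0$.

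By (\ref{eq:ultra}), the classes $\xi_c$ define a class in $\Hh^i(\Cc\otimes\Oo_\Delta)$. It dies in $\Hh^i(\Cc\otimes\D_b)$, and hence in $\Hh^i(\Cc\otimes\D_b^{\le m})$ for some $m$. Applying (\ref{eq:ultra}) again, we find that $\xi_c$ dies in $\Hh^i(\Ee_c\otimes\D_{\beta_c}^{\le m}\otimes\Ee'_c)$ for infinitely many $c$. For $c\ge m$ this contradicts the choice of $\xi_c$.
\end{proof}

\end{document}
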